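\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,indentfirst}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\N}{\mathrm{N}}
\title{A short proof of the quantitative P\'olya inequalities for annular sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantitative Dirichlet and Neumann
P\'olya inequalities of Dai and Sun for annular sectors, with larger
coefficients for every pair of radii. In the logarithmic radial
variable, the area term is the potential term of a classical
one-dimensional trace formula. The remainder is an integral over
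imaginary angular orders, where the radial equation has no turning
point and is controlled by two decreasing energies. The proof needs
no Bessel phase bounds, rounding estimates, or subdivision of the
range of widths.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The frequencies of a fixed or free membrane are determined by the
Dirichlet or Neumann spectrum of the Laplacian. For a bounded
connected Lipschitz domain $\Omega\subset\mathbb R^2$, denote these
spectra, counted with multiplicity, by
\[
 0<\lambda_1\le\lambda_2\le\cdots,\qquad
 0=\mu_0<\mu_1\le\mu_2\le\cdots.
\]
By Weyl's law both sequences are asymptotic to $W_k=4\pi k/|\Omega|$.
P\'olya conjectured that
\[
 \mu_k\le W_k\le\lambda_k,\qquad k\ge1.
\]
For domains that tile the plane this is due to P\'olya~\cite{Polya}
and Kellner~\cite{Kellner}.

Filonov, Levitin, Polterovich, and Sher settled disks and circular
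sectors~\cite{Balls} and Dirichlet annuli~\cite{Annuli}, using
Bessel phases and lattice counting. Dai and Sun treated Neumann
annuli~\cite{DSAnnuli}, and Li treated spherical
shells~\cite{LiD,LiN}. Tang and Wang obtained both strict
inequalities for simply connected planar domains, assumed Lipschitz
in the Neumann case~\cite{TWD,TWN}. For the disk,
Baur~\cite{BaurD,BaurN} and, in the Dirichlet case,
Speciel~\cite{Speciel} found short proofs based on sum rules for the
zeros of Bessel functions with respect to the order.

Our subject is the quantitative theorem of Dai and Sun~\cite{DS}.
For every annular sector they improve both inequalities by an
explicit term of square-root order, valid at all indices and uniform
in the aperture. They first compare the eigenvalue count with an
integral over real angular orders. They then estimate this integral
by Bessel phase enclosures, sharp sawtooth inequalities, and trial
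functions, on a cover of the width--frequency plane.

We keep their first step and replace the rest. The order integral is
the sum of the square roots of the binding energies of a
one-dimensional Schr\"odinger operator. We compare this operator with
one on a half-line. There a trace formula expresses the sum as the
area term plus the logarithmic integral of a Jost function at
imaginary order, and elementary differential inequalities bound the
Jost function.

The tools are classical. The logarithmic change of variable was used
to count bound states by Glaser, Grosse, and Martin~\cite{GGM}, and
in two dimensions by Laptev~\cite{Laptev}. The trace formula goes
back to Buslaev and Faddeev~\cite{BF}; see~\cite{DU} for other
boundary conditions. The decreasing energies follow Sonin's
method~\cite[Section~7.31]{Szego}. We prove the forms that we need,
so the argument rests only on basic Sturm--Liouville theory, the
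min--max principle, and the Poisson formula for a half-plane.

Let $0<r<R$ and $0<\beta\le2\pi$, and put
\[
 S=\{(s\cos\theta,s\sin\theta):r<s<R,\ 0<\theta<\beta\},
 \qquad |S|=\frac\beta2(R^2-r^2).
\]
As in~\cite{DS}, the quadratic forms are taken on the polar
rectangle, so that $\beta=2\pi$ gives a slit annulus. The counting
functions are
\[
 N_S^{\D}(E)=\#\{k\ge1:\lambda_k(S)\le E\},\qquad
 N_S^{<}(E)=\#\{k\ge0:\mu_k(S)<E\}.
\]
Set $W_k=4\pi k/|S|$ and
\begin{equation}\label{eq:alpha}
 \alpha_{\D}=2\Bigl(1-\frac{\sqrt2}3\Bigr)\frac{R}{R^2-r^2},
 \qquad
 \alpha_{\N}=\frac15\,\frac{R}{R^2-r^2}.
\end{equation}

\begin{theorem}[Dirichlet correction]\label{thm:D}
Let $0<a\le\alpha_{\D}$. For all $E>0$ and $k\ge1$,
\[
 N_S^{\D}(E)\le\frac{|S|}{4\pi}\bigl(E-a\sqrt E\bigr)_+,
 \qquad
 \lambda_k(S)\ge\Bigl(\sqrt{W_k+a^2/4}+a/2\Bigr)^2>W_k.
\]
\end{theorem}

\begin{theorem}[Neumann correction]\label{thm:N}
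Let $0<a\le\alpha_{\N}$. For all $E>0$ and $k\ge1$,
\[
 N_S^{<}(E)>\frac{|S|}{4\pi}\bigl(E+a\sqrt E\bigr),
 \qquad
 \mu_k(S)<\Bigl(\sqrt{W_k+a^2/4}-a/2\Bigr)^2<W_k.
\]
\end{theorem}

Theorems~1.1 and~1.2 of~\cite{DS} are these statements for certain
explicit values $a=a_{\D}$ and $a=a_{\N}$.
Appendix~\ref{sec:constants} checks that
\begin{equation}\label{eq:comparison}
 a_{\D}<\alpha_{\D},\qquad a_{\N}\le\frac{7r}{20R}\,\alpha_{\N}
\end{equation}
for all radii. Both theorems of Dai and Sun are therefore recovered
in full.

Section~\ref{sec:prelim} contains the reduction to one dimension, the
trace formula, and the bounds at imaginary order.
Sections~\ref{sec:D} and~\ref{sec:N} prove the two theorems.
Section~\ref{sec:scope} describes what the method leaves open.

\section{Preliminaries and complex angular order}\label{sec:prelim}

\subsection{The radial operators and angular transfer}

Fix $E>0$ and write
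\[
 t=r\sqrt E,\qquad T=R\sqrt E,\qquad h=\frac tT=\frac rR,\qquad
 p=\frac\pi\beta\ge\frac12.
\]
The variable $y=\log(s\sqrt E)$ ranges over $I=(y_0,y_1)$, where
$y_0=\log t$ and $y_1=\log T$. Put
\[
 V(y)=e^{2y},\qquad A=\frac14\int_IV\dd y=\frac{T^2-t^2}8.
\]
It suffices to prove the counting bounds for $a=\alpha_{\D}$ and
$a=\alpha_{\N}$. Since $p|S|/(4\pi)=(R^2-r^2)/8$, they read
\begin{equation}\label{eq:goal}
 pN_S^{\D}(E)\le
   \Bigl(A-\Bigl(1-\frac{\sqrt2}3\Bigr)\frac T4\Bigr)_+,
 \qquad
 pN_S^{<}(E)>A+\frac T{40}.
\end{equation}

Let $\sigma\in\{\D,\N\}$ stand for the Dirichlet or Neumann
condition. We use the self-adjoint operators
\begin{align*}
 H_\sigma&=-\partial_y^2-V
  &&\text{on $I$, with the condition $\sigma$ at both ends},\\
 L_\sigma&=-\partial_y^2-V\mathbf 1_I
  &&\text{on $(-\infty,y_1)$, with the condition $\sigma$ at $y_1$}.
\end{align*}
If $H$ is one of them, its negative spectrum consists of finitely
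many simple eigenvalues $-v_n^2$, with $0<v_n=v_n(H)\le T$. Define
\[
 n_v(H)=\#\{n:v_n>v\},\qquad
 \Sigma(H)=\sum_nv_n=\int_0^Tn_v(H)\dd v.
\]
We abbreviate $\Sigma(L_\sigma)$ to $\Sigma_\sigma$, or to
$\Sigma_\sigma(t,T)$ when the endpoints matter.

By min--max, $n_v(H)$ is the largest dimension of a subspace on which
the form of $H+v^2$ is negative definite. Consequently
$n_v(H)\le n_v(\widetilde H)$ whenever there is a linear map
$\phi\mapsto\widetilde\phi$ between the form domains such that the
form of $\widetilde H+v^2$ at $\widetilde\phi$ is at most that of
$H+v^2$ at $\phi$. Indeed, such a map is injective on every negative
subspace. Taking the inclusion map, and then restriction to $I$, gives
\begin{equation}\label{eq:bracketing}
 n_v(L_{\D})\le n_v(L_{\N})\le n_v(H_{\N}).
\end{equation}

The next lemma contains the angular transfer
of~\cite[Section~2.1]{DS}, written in the variable $y$.

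\begin{lemma}[Angular transfer]\label{lem:transfer}
One has
\[
 pN_S^{\D}(E)\le\Sigma(H_{\D}),\qquad
 pN_S^{<}(E)\ge\Sigma(H_{\N})\ge\max\{t,\Sigma_{\N}\}.
\]
Moreover, $N_S^{\D}(E)=0$ if $T-t<\pi$.
\end{lemma}

\begin{proof}
In the coordinates $(y,\theta)$,
\[
 \int_S\bigl(|\nabla\Phi|^2-E|\Phi|^2\bigr)
 =\int_0^\beta\!\!\int_I
  \bigl(|\Phi_y|^2+|\Phi_\theta|^2-V|\Phi|^2\bigr)\dd y\dd\theta.
\]
The counts $N_S^{\D}(E)$ and $N_S^{<}(E)$ are the largest dimensions
of a nonpositive subspace of $H_0^1$ and of a negative definite
subspace of $H^1$ for this form. The right side separates, with
angular eigenvalues $(jp)^2$, where $j\ge1$ in the Dirichlet case and
$j\ge0$ in the Neumann case. Hence
\[
 N_S^{\D}(E)=\sum_n\Bigl\lfloor\frac{v_n(H_{\D})}p\Bigr\rfloor,
 \qquad
 N_S^{<}(E)=\sum_n\Bigl\lceil\frac{v_n(H_{\N})}p\Bigr\rceil.
\]
This gives the comparisons with $\Sigma(H_\sigma)$. Since $V\ge t^2$,
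the constant trial function gives $\Sigma(H_{\N})\ge t$, and
\eqref{eq:bracketing} gives $\Sigma(H_{\N})\ge\Sigma_{\N}$.

Finally, write a real nonzero $\phi\in H_0^1(I)$ as
$\phi(y)=e^{-y/2}\psi(e^y)$. Then
\[
 \int_I\bigl(\phi'^2+(\tfrac14-V)\phi^2\bigr)\dd y
 =\int_t^T(\psi'^2-\psi^2)\dd x,
\]
which is positive if $T-t<\pi$. In that case every $v_n(H_{\D})$ is
less than $1/2\le p$.
\end{proof}

\subsection{The Jost functions and the trace formula}

For $v\in\mathbb C$, let $u=u(y,v)$ solve
\begin{equation}\label{eq:ode}
 u''=(v^2-V)u\quad\text{on }I,\qquad u(y_0)=1,\qquad u'(y_0)=v,
\end{equation}
where primes denote derivatives in $y$. The Jost functions are
\[
 F_{\D}(v)=h^vu(y_1,v),\qquad F_{\N}(v)=h^v\,\frac{u'(y_1,v)}v.
\]
They are entire, except for a possible simple pole of $F_{\N}$ at
zero, and $F_\sigma(\bar v)=\overline{F_\sigma(v)}$. For $v=\ii\xi$
with real $\xi\ne0$, the equation has real coefficients, so
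$\operatorname{Im}(\bar uu')$ is constant and equals $\xi$. Therefore
\begin{equation}\label{eq:wronskian}
 |F_{\D}(\ii\xi)|\,|F_{\N}(\ii\xi)|\ge1.
\end{equation}

\begin{lemma}[Trace formula]\label{lem:trace}
Let $\sigma\in\{\D,\N\}$ and $v_n=v_n(L_\sigma)$. For real $v>T$,
\begin{equation}\label{eq:poisson}
 \log|F_\sigma(v)|=-\sum_n\log\frac{v+v_n}{v-v_n}
 +\frac2\pi\int_0^\infty
   \frac{v\log|F_\sigma(\ii\xi)|}{v^2+\xi^2}\dd\xi.
\end{equation}
Moreover,
\begin{equation}\label{eq:trace}
 \Sigma_\sigma=A+\frac1\pi\int_0^\infty\log|F_\sigma(\ii\xi)|\dd\xi.
\end{equation}
\end{lemma}

\begin{proof}
We first locate the zeros. For $\operatorname{Re}v>0$, continue $u$
to $y<y_0$ by $e^{v(y-y_0)}$. Up to a factor, this is the only
solution of $-u''-V\mathbf 1_Iu=-v^2u$ that is square integrable at
$-\infty$. Thus $F_\sigma(v)=0$ exactly when $-v^2$ is an eigenvalue
of $L_\sigma$, that is, when $v$ is one of the $v_n$. These zeros
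are simple, because differentiating \eqref{eq:ode} in $v$ gives
\[
 (u\,\partial_vu'-u'\,\partial_vu)(y_1)=1+2v\int_Iu^2\dd y>0,
 \qquad v>0.
\]
By \eqref{eq:wronskian}, the only possible zero on the imaginary axis
is the origin.

Next let $|v|\to\infty$ with $\operatorname{Re}v\ge0$. The function
$f=e^{-v(y-y_0)}u$ satisfies $f''+2vf'=-Vf$, with $f(y_0)=1$ and
$f'(y_0)=0$. Hence
\[
 f'(y)=-\int_{y_0}^ye^{-2v(y-x)}V(x)f(x)\dd x,\qquad
 2v\bigl(f(y)-1\bigr)=-f'(y)-\int_{y_0}^yVf\dd x.
\]
These identities give $\|f-1\|_\infty\le4A\|f\|_\infty/|v|$, so
$f=1+O(|v|^{-1})$ uniformly on $I$. Since
$\bigl|\int_{y_0}^ye^{-2v(y-x)}e^{2x}\dd x\bigr|\le T^2/|v+1|$, the
first identity now gives $f'=O(|v|^{-1})$. As $F_{\D}=f(y_1)$ and
$F_{\N}=f(y_1)+f'(y_1)/v$, the second yields
\begin{equation}\label{eq:infinity}
 F_\sigma(v)=1-\frac{2A}v+O(|v|^{-2}).
\end{equation}

Let $m\ge-1$ be the order of $F_\sigma$ at zero. The function
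\[
 F_\sigma(v)\Bigl(\frac{v+1}v\Bigr)^m\prod_n\frac{v+v_n}{v-v_n}
\]
is holomorphic and zero-free on the closed right half-plane and tends
to $1$ at infinity. The logarithm of its modulus is therefore the
Poisson integral of its boundary values. The same holds for
$\log|(v+1)/v|$, the monotone limit of the bounded harmonic functions
$\log|(v+1)/(v+\varepsilon)|$ as $\varepsilon\downarrow0$. The finite
product has modulus one on the imaginary axis, so
\eqref{eq:poisson} follows.

By \eqref{eq:infinity}, $\log|F_\sigma(\ii\xi)|=O(\xi^{-2})$ at
infinity, and the singularity at zero is at most logarithmic.
Multiply \eqref{eq:poisson} by $v/2$ and let $v\to+\infty$.
Dominated convergence gives \eqref{eq:trace}.
\end{proof}

Adding the two trace formulas and using \eqref{eq:wronskian}, we get
\begin{equation}\label{eq:sum}
 \Sigma_{\D}+\Sigma_{\N}\ge2A.
\end{equation}
This is the reverse Lieb--Thirring inequality of~\cite{GGM,Schmincke}
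for the even extension of $V\mathbf 1_I$ across $y_1$.

\subsection{Two decreasing energies}

The first bound below is Sonin's argument. The second is the same
argument after a Liouville transformation, written in the original
variable.

\begin{lemma}[Bounds at imaginary order]\label{lem:sonin}
For every $\xi>0$,
\[
 |F_{\D}(\ii\xi)|\le1,\qquad
 |F_{\D}(\ii\xi)|^4\le\frac{\xi^2+t^2+2}{\xi^2+T^2}.
\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in\mathbb R$ so that
$\phi=\operatorname{Re}\bigl(e^{\ii\vartheta}u(\cdot,\ii\xi)\bigr)$
satisfies $\phi(y_1)=|F_{\D}(\ii\xi)|$. With $Q=\xi^2+V$,
\[
 \phi''=-Q\phi,\qquad \phi(y_0)=\cos\vartheta,\qquad
 \phi'(y_0)=-\xi\sin\vartheta.
\]
The energy $\phi^2+\phi'^2/Q$ is at most $1$ at $y_0$ and has
derivative $-Q'\phi'^2/Q^2\le0$. This proves the first bound.

For the second, put
\[
 P=Q+1,\qquad g=\frac V{2P}\in\Bigl(0,\frac12\Bigr),\qquad
 K=Q-2g+5g^2,\qquad w=\phi'+g\phi.
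\]
Since $V-2g=2gQ\ge2gV=4Pg^2$, we have $K\ge4Pg^2+\xi^2>0$.
From $V'=2V$ we compute
\[
 P'=4gP,\qquad g'=2g-4g^2,\qquad w'=gw-K\phi,\qquad
 K'=4gQ+28g^2-40g^3.
\]
Hence the energy $\mathcal E=\sqrt P\,(\phi^2+w^2/K)$ satisfies
\[
 \mathcal E'=-\sqrt P\,(K'-4gK)\frac{w^2}{K^2}
 =-12\sqrt P\,g^2(3-5g)\frac{w^2}{K^2}\le0.
\]
At $y_0$, the Cauchy--Schwarz inequality gives
\[
 w^2=(g\cos\vartheta-\xi\sin\vartheta)^2
 \le(4Pg^2+\xi^2)\Bigl(\frac{\cos^2\vartheta}{4P}
                        +\sin^2\vartheta\Bigr).
\]
At that point, therefore, $\mathcal E^2\le P(1+1/(4P))^2\le P+1$.
We conclude that
\[
 (\xi^2+T^2)\,\phi(y_1)^4\le\mathcal E(y_1)^2\le\mathcal E(y_0)^2
 \le\xi^2+t^2+2.\qedhere
\]
\end{proof}

\section{The explicit Dirichlet gap}\label{sec:D}

For $b,c>0$ one has
$\int_0^\infty\log\frac{\xi^2+b^2}{\xi^2+c^2}\dd\xi=\pi(b-c)$, as
differentiation in $b$ shows. The trace formula and
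Lemma~\ref{lem:sonin} thus give, for all $0<t<T$,
\begin{equation}\label{eq:halfline}
 \Sigma_{\D}(t,T)\le\frac{T^2-t^2}8-\frac{T-\sqrt{t^2+2}}4.
\end{equation}
This deficit is too small when $t$ is close to $T$. The rest comes
from the Dirichlet condition on the inner arc, which allows us to
discard the potential on an interval of length $1/T$.

\begin{lemma}[Removal of an inner layer]\label{lem:layer}
If $t<\tau<T$ and $\log(\tau/t)\le1/T$, then
$\Sigma(H_{\D})\le\Sigma_{\D}(\tau,T)$.
\end{lemma}

\begin{proof}
Fix $0<v<T$ and put $y_*=\log\tau$. On $(y_0,y_*]$ we have
$1/(y-y_0)\ge T$. There the function $\rho=v-T+1/(y-y_0)$ satisfies
$\rho\ge v$ and
\[
 \rho'+\rho^2=(T-v)^2-\frac{2(T-v)}{y-y_0}\le v^2-T^2\le v^2-V.
\]
For real $\phi\in C_c^\infty(I)$, integration by parts gives
\[
 \int_{y_0}^{y_*}\bigl(\phi'^2+(v^2-V)\phi^2\bigr)\dd y
 \ge\int_{y_0}^{y_*}(\phi'-\rho\phi)^2\dd y+\rho(y_*)\phi(y_*)^2
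 \ge v\,\phi(y_*)^2.
\]
The inequality between the outer terms extends to $H_0^1(I)$ by
density. Let $\widetilde\phi$ equal $\phi$ on $[y_*,y_1]$ and
$\phi(y_*)e^{v(y-y_*)}$ for $y<y_*$. Then
\[
 \int_{-\infty}^{y_*}
  \bigl((\widetilde\phi')^2+v^2\widetilde\phi^2\bigr)\dd y
 =v\,\phi(y_*)^2,
\]
so the linear map $\phi\mapsto\widetilde\phi$ does not increase the
form. Hence $n_v(H_{\D})\le n_v(\widetilde L_{\D})$, where
$\widetilde L_{\D}$ is the operator $L_{\D}$ for the pair $(\tau,T)$.
Integrate over $0<v<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:transfer} we may assume that $T-t\ge\pi$, so that
$1/T\le(1-h)/3$. Take $\tau=t\sqrt{1+2/T}$. Then
$\log(\tau/t)\le1/T$ and $\tau<t+1<T$. Lemmas~\ref{lem:transfer}
and~\ref{lem:layer}, with \eqref{eq:halfline} for the pair
$(\tau,T)$, give
\[
 pN_S^{\D}(E)\le\frac{T^2-\tau^2}8-\frac{T-\sqrt{\tau^2+2}}4
 =A-\frac T4\Bigl(1+h^2-\frac{\sqrt{\tau^2+2}}T\Bigr).
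\]
Since $3h^2-4h+2\ge2/3\ge2h/3$,
\begin{align*}
 \frac{\tau^2+2}{T^2}
 &\le h^2+\frac23h^2(1-h)+\frac29(1-h)^2\\
 &=\frac29+h^2-\frac29h(3h^2-4h+2)
 \le\frac29+\frac{23}{27}h^2
 \le\Bigl(\frac{\sqrt2}3+h^2\Bigr)^2.
\end{align*}
This proves the first inequality in \eqref{eq:goal}.

At $E=\lambda_k$ the count is at least $k$, so
$\lambda_k-a\sqrt{\lambda_k}\ge W_k$. Solving for $\sqrt{\lambda_k}$
gives the eigenvalue bound.
\end{proof}

\section{The positive Neumann gap}\label{sec:N}

By \eqref{eq:sum}, the surplus $\Sigma_{\N}-A$ is at least half of
$\Sigma_{\N}-\Sigma_{\D}$. We bound this difference by evaluating
\eqref{eq:poisson} at the single order $v=2T$. The underlying idea,
that the spectral shift caused by a Dirichlet condition detects the
potential at that point, is familiar from the work of Gesztesy and
Simon~\cite{GS}.

\begin{lemma}[Separation of the two sums]\label{lem:separation}
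For all $0<t<T$,
\[
 \Sigma_{\N}-\Sigma_{\D}\ge\frac38\,\frac{T^2(1-h^{4T+2})}{4T+2}.
\]
\end{lemma}

\begin{proof}
Let $v=2T$. By \eqref{eq:wronskian} and Lemma~\ref{lem:sonin},
$|F_{\D}(\ii\xi)|\le1\le|F_{\N}(\ii\xi)|$. Subtract the two formulas
\eqref{eq:poisson}, writing
$\log\frac{v+v_n}{v-v_n}=\int_0^{v_n}\frac{2v}{v^2-x^2}\dd x$.
Using \eqref{eq:bracketing} in the second step, we obtain
\begin{equation}\label{eq:shift}
 \log\Bigl|\frac{F_{\D}(v)}{F_{\N}(v)}\Bigr|
 \le\int_0^T\frac{2v}{v^2-x^2}
      \bigl(n_x(L_{\N})-n_x(L_{\D})\bigr)\dd x
 \le\frac4{3T}(\Sigma_{\N}-\Sigma_{\D}).
\end{equation}

Since $v^2>V$, both $u$ and $u'$ stay positive on $[y_0,y_1]$. The
function $z=v-u'/u$ vanishes at $y_0$ and satisfies
$z'+2vz=V+z^2\ge V$. Hence
\[
 z(y_1)\ge\int_Ie^{-2v(y_1-y)}e^{2y}\dd y
 =\frac{T^2(1-h^{4T+2})}{4T+2}.
\]
The left side of \eqref{eq:shift} equals $-\log(1-z(y_1)/v)$, which is
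at least $z(y_1)/(2T)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Suppose first that $T-t\ge1$. Then $4T+2<6T$ and
$h^{4T+2}\le e^{-4T(1-h)}\le e^{-4}<1/5$. Lemma~\ref{lem:transfer},
\eqref{eq:sum}, and Lemma~\ref{lem:separation} give
\[
 pN_S^{<}(E)\ge\Sigma_{\N}\ge A+\frac{\Sigma_{\N}-\Sigma_{\D}}2
 >A+\frac3{16}\cdot\frac T6\cdot\frac45=A+\frac T{40}.
\]

Now suppose that $T-t<1$, so that $A<T/4$. We have $pN_S^{<}(E)\ge t$
by Lemma~\ref{lem:transfer}, and $pN_S^{<}(E)\ge1/2$ because
$\mu_0=0$. Therefore
\[
 pN_S^{<}(E)\ge\frac{t+1}3>\frac T3>A+\frac T{40}.
\]
This proves the second inequality in \eqref{eq:goal} in both cases.

For the eigenvalue bound, take $\sqrt E=\sqrt{W_k+a^2/4}-a/2$. Then
$E+a\sqrt E=W_k$, so $N_S^{<}(E)\ge k+1$ and $\mu_k(S)<E$.
\end{proof}

\section{Scope and further questions}\label{sec:scope}

Besides their two main theorems, Dai and Sun prove a two-term Weyl
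law for sectors, and frequency-dependent refinements whose
coefficient tends to the circular-arc value $2/(R-r)$. We have not
reproved those supplementary results. The constants \eqref{eq:alpha}
lie within absolute factors of $2/(R-r)$ for all radii, but they are
not claimed to be optimal. It would be interesting to determine the
best coefficients that hold at every index and for every aperture.

\appendix
\section{Elementary comparison of the coefficients}\label{sec:constants}

We verify \eqref{eq:comparison} from the definitions
in~\cite[Sections~1, 3.1, 3.2, and~5.4]{DS}. With $\delta=(R-r)/r$,
the coefficients there are
\[
 a_{\D}=\frac{4rc_\delta}{R^2-r^2},\qquad
 a_{\N}=\frac{4rb_\delta^{\mathrm c}}{R^2-r^2}.
\]
The number $b_\delta^{\mathrm c}$ is defined as a minimum, one entry
of which is $1/250$ if $\delta\le5/2$ and $7/400$ otherwise. Thus
$b_\delta^{\mathrm c}\le7/400$, which is the Neumann part of
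\eqref{eq:comparison}.

To describe $c_\delta$, put
\[
 S_\delta=\frac{2\pi}9
   \Bigl(2\sqrt h+\bigl((1-h)^3(1+h)\bigr)^{1/4}\Bigr)^2,\qquad
 G(x)=\frac R{2r}\Bigl(1-\sqrt{S_\delta/x}\Bigr).
\]
Then
\[
 c_\delta=
 \begin{cases}
  \max\bigl\{G(\pi),\min\{q_\delta/z_\delta,G(z_\delta)\}\bigr\},
     &\delta\le5/2,\\
  G(\pi),&\delta>5/2.
 \end{cases}
\]
Here $0<z_\delta\le\sqrt{4\pi^2-\delta^2/4}$ by definition, and the
value of $q_\delta$ plays no role in the comparison. The fourth root
in $S_\delta$ is at least $1-h$, so
$S_\delta\ge\frac{2\pi}9(1+\sqrt h)^2$. In particular
$S_\delta/\pi>2/9$. If $\delta\le5/2$, then $h>1/4$ and
$S_\delta/(2\pi)>2/9$, while $c_\delta\le G(2\pi)$ because $G$ is
increasing. In both cases
\[
 c_\delta<\frac R{2r}\Bigl(1-\frac{\sqrt2}3\Bigr),
\]
which is the inequality $a_{\D}<\alpha_{\D}$.

\end{document}
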